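\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Normally split toric manifolds and flag polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stably complex manifold is totally normally split (TNS) if its stable normal bundle is a sum of complex line bundles. Solomadin conjectured that the TNS-property of a smooth projective toric variety depends only on the combinatorial type of its polytope, and that it holds exactly when the polytope is flag. We settle both conjectures. The TNS-property implies the flag property in every dimension. The converse and the combinatorial invariance both fail in every complex dimension $n\geq3$. The converse does hold for toric threefolds fibred over $\C P^1$. We also prove that a simple $3$-polytope carries a quasitoric TNS-manifold iff no four of its facets meet pairwise, so that every flag $3$-polytope carries one. In contrast, for every $n\geq4$ there are flag Delzant $n$-polytopes which carry no quasitoric TNS-manifold at all.
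\end{abstract}

\section{Introduction}

A closed stably complex manifold is a \emph{TNS-manifold} if its normal bundle is stably isomorphic to a Whitney sum of complex line bundles. Such manifolds were first studied as representatives of cobordism classes, by Arthan and Bullett \cite{AB}, Ochanine and Schwartz \cite{OS} and Ray \cite{Ra}. The stable tangent bundle of a toric or quasitoric manifold is always a sum of line bundles \cite{DJ,BP}. Solomadin \cite{So1,So2} took up the problem of deciding when the same is true of the normal bundle. For a quasitoric manifold this happens iff \emph{every} complex vector bundle over it is stably a sum of line bundles \cite[Theorem 2.10]{So2}.

We recall what is known. By a \emph{toric manifold} we mean a smooth complete toric variety. A simplicial complex is \emph{flag} if every set of pairwise adjacent vertices is a simplex. A simplicial fan or a simple polytope is flag if its underlying complex, resp.\ the nerve of its facets, is flag. By a theorem of Lannes (see \cite{OS}), a simply connected stably complex $4$-manifold is TNS iff its intersection form is not definite. Thus $\C P^2$ is the only toric surface which is not TNS, and it is also the only one which is not flag. Bott towers are TNS, and the property survives equivariant blow-ups in complex codimension $2$ \cite{So1,So2}. This gives toric TNS-manifolds over all $2$-truncated cubes, which are flag polytopes. Solomadin \cite{So2} expressed the TNS-property through the signs of forms of even degree on $H^2$. He deduced that the polytope of a projective toric TNS-manifold of complex dimension $3$ is flag, and posed two conjectures.

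\begin{conj}[{\cite[Conjecture 6.1]{So2}}]\label{conj:comb}
If two projective toric manifolds have combinatorially equivalent polytopes and one of them is TNS, then so is the other.
\end{conj}

\begin{conj}[{\cite[Conjecture 6.2]{So2}}]\label{conj:flag}
A projective toric manifold is TNS iff its polytope is flag.
\end{conj}

Our first two theorems settle these conjectures in every dimension.

\begin{thm}\label{thm:flag}
The fan of every toric TNS-manifold, projective or not, is flag.
\end{thm}

\begin{thm}\label{thm:twins}
For every $n\geq3$ there are projective toric manifolds $X,Y$ of complex dimension $n$ with combinatorially equivalent flag polytopes, such that $Y$ is a TNS-manifold and $X$ is not.
\end{thm}

For $n=3$ the manifold $X$ is an explicit iterated blow-up of $\C P^3$. In view of Theorem \ref{thm:twins}, there are two natural ways to weaken the assertion that flag implies TNS. One may ask for it only on sufficiently fine fans. Or one may ask only that a flag polytope carry \emph{some} TNS-manifold, allowing quasitoric ones. Both versions turn out to be true for $n=3$.

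\begin{thm}\label{thm:fibred}
Let $M$ be a toric manifold of complex dimension $3$ which admits a toric morphism onto $\C P^1$. Then $M$ is a TNS-manifold iff its fan is flag.
\end{thm}

Every toric threefold acquires such a morphism after one cuts its fan by a rational plane and resolves the singularities. The morphism persists under all further subdivisions.

\begin{thm}\label{thm:three}
A simple $3$-polytope carries a quasitoric TNS-manifold iff no four of its facets meet pairwise. In particular, every flag simple $3$-polytope carries one.
\end{thm}

In all higher dimensions both versions are false.

\begin{thm}\label{thm:none}
Let $M$ be a projective toric manifold of complex dimension $n\geq4$. Then the fan of $M$ is subdivided by the fan of a projective toric manifold whose polytope is flag and carries no quasitoric TNS-manifold.
\end{thm}

In Section \ref{sec:crit} we translate the TNS-property into the language of rigidity theory: the characteristic vectors must be movable into a linearly independent position without changing their lengths or the angles between adjacent ones. For a fan, such a move is a piecewise isometry of $\R^n$, and so it cannot increase any distance. This is the source of Theorems \ref{thm:flag} and \ref{thm:twins}, proved in Section \ref{sec:toric} and Subsection \ref{ssec:twins}. Theorem \ref{thm:fibred} is proved in Subsection \ref{ssec:fibred} by the Hodge index theorem and a discrete maximum principle. Theorem \ref{thm:three} is proved in Subsection \ref{ssec:three} by means of the four colour theorem and Edmonds' description of the perfect matching polytope. Theorem \ref{thm:none} is derived from the Borsuk--Ulam theorem in Section \ref{sec:none}. Section \ref{sec:concl} contains a short proof of the remaining conjecture of \cite{So2}, which concerns real forms.

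\section{TNS-criterion in terms of characteristic vectors}\label{sec:crit}

This Section fixes the notation and puts the TNS-criterion into the form used below. Let $M$ be a quasitoric or toric manifold of real dimension $2n$. Let $K$ be the nerve of the facets of its polytope, resp.\ the underlying complex of its fan, with vertices $1,\dots,m$. Let $\Lambda=(\lambda_1,\dots,\lambda_m)$ be the characteristic $(n\times m)$-matrix. In the toric case the $\lambda_i$ are the primitive generators of the rays. We write $i\sim j$ if $\{i,j\}\in K$. In particular, $i\sim i$.

We use the following standard facts \cite{BP}. The tangent bundle of $M$ is stably isomorphic to $\theta_1\oplus\dots\oplus\theta_m$ for certain line bundles $\theta_i$. The classes $x_i=c_1(\theta_i)$ generate the ring $H^*(M;\Z)$. The ideal of relations is generated by the monomials of the non-faces of $K$ and by the coordinates of $\sum\lambda_ix_i$. This ring is torsion-free, so the Chern character of $M$ is injective.

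Put $R=\ker\Lambda\subset\R^m$. Then $H^2(M;\R)=R^*$, and $\mathrm{Sym}^2H^2(M;\R)$ is the space of quadratic forms on $R$. Let $\NN$ be the space of real symmetric $(m\times m)$-matrices $g$ with $g_{ij}=0$ for all $i\sim j$. We regard them as bilinear forms on $\R^m$. By the above,
\begin{equation}\label{eq:ker}
H^4(M;\R)=\mathrm{Sym}^2R^*\big/\{g|_R:\ g\in\NN\}.
\end{equation}

\begin{definition}
A \emph{stress} is a real symmetric $(m\times m)$-matrix $\Omega$ such that $\Lambda\Omega=0$ and $\Omega_{ij}=0$ for all $i\not\sim j$. Given a scalar product on $\R^n$, an \emph{unfolding} is a system of linearly independent vectors $w_1,\dots,w_m$ of a Euclidean space such that $\la w_i,w_j\ra=\la\lambda_i,\lambda_j\ra$ for all $i\sim j$.
\end{definition}

By \eqref{eq:ker}, stresses are the linear functions on $H^4(M;\R)$. By Poincar\'e duality, they are exactly the matrices
\begin{equation}\label{eq:stress}
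\Omega_{ij}=\la ax_ix_j,[M]\ra,\qquad a\in H^{2n-4}(M;\R).
\end{equation}

\begin{pr}\label{pr:crit}
Fix any scalar product on $\R^n$. The following conditions are equivalent:

$(i)$ $M$ is a TNS-manifold;

$(ii)$ some $g\in\NN$ is positive definite on $R$;

$(iii)$ there exists an unfolding;

$(iv)$ every positive semidefinite stress is zero.
\end{pr}

Condition $(iv)$ is the quadratic part, over $\R$, of the criterion of \cite[Theorem 1.3]{So2}. Our proof of $(ii)\Rightarrow(i)$ combines the convexity argument given there with Hilbert's representation of the powers of a sum of squares as averages of powers of linear forms. The equivalence $(iii)\Leftrightarrow(iv)$ is a version of a known duality for bar frameworks \cite{Co,Al,BDG}.

\begin{proof}
$(i)\Rightarrow(ii)$. Suppose that $\bigoplus\theta_i\oplus\bigoplus\alpha_j$ is trivial, where the $\alpha_j$ are line bundles. The Chern character gives $\sum x_i^2+\sum c_1(\alpha_j)^2=0$ in $H^4(M;\R)$. As a form on $R$ this sum is positive definite, because the $x_i$ span $R^*$. Now apply \eqref{eq:ker}.

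$(ii)\Rightarrow(i)$. By \eqref{eq:ker}, there is a basis $y_1,\dots,y_{m-n}$ of $H^2(M;\R)$ with $\sum y_s^2=0$. Let $C\subset H^*(M;\Q)$ be the additive semigroup generated by the elements $e^x-1$, $x\in H^2(M;\Z)$. We claim that the convex cone generated by $C$ is the whole real span of $C$.

Otherwise there is a linear function $\varphi$ on $H^*(M;\R)$ such that the polynomial $p(x)=\varphi(e^x-1)$ is non-zero and is non-negative on $H^2(M;\Z)$. Its leading form $\varphi(x^k)/k!$ is then non-negative on $H^2(M;\R)$. Since $p(0)=0$, the degree $k$ is positive, and so it is even. Substitute $x=\sum t_sy_s$, where the $t_s$ are independent standard Gaussian variables. The mean value of $x^k$ is $(k-1)!!\,(\sum y_s^2)^{k/2}=0$. But a non-zero non-negative form has a positive mean value. This proves the claim.

Let $\tau=\sum(e^{x_i}-1)\in C$. By the claim, $-\tau$ is a non-negative combination of finitely many elements of $C$. All these vectors are rational, so the coefficients can be taken rational. Hence $-N\tau\in C$ for some integer $N>0$, and $-\tau=-N\tau+(N-1)\tau\in C$. Since the Chern character is injective, $M$ is a TNS-manifold.

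$(ii)\Rightarrow(iii)$. The Gram matrix of the $\lambda_i$ is positive semidefinite with kernel $R$. Adding $\varepsilon g$ for a small $\varepsilon>0$ makes it positive definite. The result is the Gram matrix of an unfolding.

$(iii)\Rightarrow(iv)$. For any stress one has
\begin{equation}\label{eq:energy}
\sum_{i,j}\Omega_{ij}\la w_i,w_j\ra=\sum_{i,j}\Omega_{ij}\la\lambda_i,\lambda_j\ra=0.
\end{equation}
A positive semidefinite matrix orthogonal to a positive definite one is zero.

$(iv)\Rightarrow(ii)$. If the subspace $\{g|_R:g\in\NN\}$ misses the open cone of positive definite forms on $R$, then it is annihilated by a non-zero positive semidefinite element of $\mathrm{Sym}^2R$. As an $(m\times m)$-matrix, this element is a stress.
\end{proof}

\section{Toric TNS-manifolds}\label{sec:toric}

In this Section $M$ is a toric manifold, and we prove Theorem \ref{thm:flag}. The key point is that a complete fan forces the signs of all the entries of the matrix in Proposition \ref{pr:crit}$(ii)$.

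\begin{lm}\label{lm:sign}
If $g\in\NN$ is positive semidefinite on $R$, then $g_{ij}\geq0$ for all $i,j$.
\end{lm}
\begin{proof}
For $u\in\R^n$ let $s(u)\in\R^m_{\geq0}$ be the unique non-negative vector supported on a simplex of $K$ with $\Lambda s(u)=u$. The map $s$ is continuous, and it is linear on each cone of the fan. So
\[
\gamma(t)=s\big((1-t)\lambda_i+t\lambda_j\big),\qquad 0\leq t\leq1,
\]
is a piecewise linear path between the standard basis vectors $e_i$ and $e_j$. Put $d=e_j-e_i=\int_0^1\gamma'\,dt$. On each linear piece the vector $\gamma'$ is supported on a simplex, whence $g(\gamma',\gamma')=0$. Also $\Lambda\gamma'=\lambda_j-\lambda_i=\Lambda d$, whence $\gamma'-d\in R$. Therefore
\[
0\leq\int_0^1g(\gamma'-d,\gamma'-d)\,dt=-g(d,d)=2g_{ij}.\qedhere
\]
\end{proof}

Consequently the equations $\Omega_{ij}=0$ in Proposition \ref{pr:crit}$(iv)$ can be relaxed to inequalities.

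\begin{cor}\label{cor:obtuse}
A toric manifold $M$ fails to be TNS iff there are vectors $z_1,\dots,z_m$ of a Euclidean space, not all zero, such that
\[
\sum_i\lambda_i\otimes z_i=0\qquad\text{and}\qquad\la z_i,z_j\ra\leq0\ \text{ for all }i\not\sim j.
\]
\end{cor}
\begin{proof}
If $M$ is not TNS, write a non-zero positive semidefinite stress as the Gram matrix of vectors $z_i$. Conversely, let the $z_i$ be given. For each $k$, their $k$-th coordinates in an orthonormal basis form a vector $c^k\in R$. If $g\in\NN$ were positive definite on $R$, then Lemma \ref{lm:sign} would give
\[
0<\sum_kg(c^k,c^k)=\sum_{i\not\sim j}g_{ij}\la z_i,z_j\ra\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flag}]
Suppose that $S$ is a set of pairwise adjacent vertices which is not a simplex of $K$. As in Batyrev's definition of a primitive relation \cite{Ba}, put
\[
u=\sum_{i\in S}\lambda_i,\qquad c=\sum_{i\in S}e_i-s(u)\in R.
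\]
Then $c\neq0$, since the support of $s(u)$ is a simplex and $S$ is not. The positive coordinates of $c$ are indexed by elements of $S$, and the negative ones by elements of the support of $s(u)$. Hence $c_ic_j>0$ implies $i\sim j$. By Corollary \ref{cor:obtuse} with $z_i=c_i\in\R$, the manifold $M$ is not TNS.
\end{proof}

\begin{rem}
In the projective case a weaker hypothesis suffices: the fan is flag as soon as one ample line bundle has a stable inverse which is a sum of line bundles. Indeed, its first Chern class $h$ then satisfies a relation $h^2+\sum y_j^2=0$. Let $g\in\NN$ restrict to this form on $R$. For $c$ as above, Lemma \ref{lm:sign} gives $h(c)^2\leq g(c,c)\leq0$. But $h(c)>0$ by strict convexity of the support function of an ample class.
\end{rem}

\section{TNS $6$-folds}

This Section treats real dimension $6$. The counterexample to both conjectures is built in Subsection \ref{ssec:twins}. The two positive results are proved in Subsections \ref{ssec:fibred} and \ref{ssec:three}.

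\subsection{Two toric manifolds over one flag polytope}\label{ssec:twins}

To \emph{subdivide} a simplex of $K$ will mean to perform the star subdivision of the fan at the sum of the corresponding generators. This is an equivariant blow-up, and it preserves smoothness and projectivity. We include a short proof of the following known fact.

\begin{lm}[\cite{So1,So2}]\label{lm:blow}
Subdivision of an edge preserves the TNS-property of a toric manifold.
\end{lm}
\begin{proof}
Let $\tilde M\to M$ be the blow-up defined by an edge $\{i,j\}$, and let $e$ be the exceptional class. Then $H^2(\tilde M;\R)=H^2(M;\R)\oplus\R e$ and $(x_i-e)(x_j-e)=0$. Let $q\in\mathrm{Sym}^2H^2(M;\R)$ be positive definite and vanish in $H^4(M;\R)$. For large $N$ the element $Nq+(x_i-e)(x_j-e)$ has the same properties for $\tilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twins}]
Let first $n=3$. Both constructions below are symmetric under the involution which exchanges primed and unprimed letters and fixes the letter $u$. Each step is to be performed together with its mirror image, if that is a different step.

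\emph{The manifold $X$.} Start from the fan of $\C P^3$, with generators $a,a',b,b'$ satisfying $a+a'+b+b'=0$.
\begin{enumerate}
\item Subdivide the triangle $aa'b$ by a vertex $p_1$. For $k=1,\dots,5$ subdivide the edge $p_ka'$ by a vertex $p_{k+1}$. Thus $p_k=a+ka'+b$.
\item Subdivide the edge $aa'$ by a vertex $u$.
\item For $k=6,5,\dots,2$, in this order, subdivide the edge $bp_k$ by a vertex $q_k$.
\end{enumerate}
Put $q_7=a'$. Just before it is subdivided, the edge $bp_k$ lies in the triangles $bp_{k-1}p_k$ and $bp_kq_{k+1}$. Hence the resulting complex $K$, which has $27$ vertices, consists of the triangles
\begin{equation}\label{eq:list}
\begin{gathered}
abb',\quad abp_1,\quad bp_1q_2,\quad aup_6,\quad a'up_6,\\
ap_{k-1}p_k,\quad p_{k-1}p_kq_k,\quad p_kq_kq_{k+1},\quad bq_kq_{k+1}\qquad(2\leq k\leq6)
\end{gathered}
\end{equation}
and their mirror images. Assign vectors of $\R^2$ to six of the vertices by the table
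\[
\begin{array}{c|cccccc}
i&a&a'&b&b'&p_6&p_6'\\\hline
z_i&(10,-10)&(10,10)&(4,2)&(4,-2)&(-1,-2)&(-1,2)
\end{array}
\]
and assign zero to the others. Since $p_6=a+6a'+b$ and $p_6'=6a+a'+b'$, one has
\begin{align*}
10a+10a'+4b+4b'-p_6-p_6'&=3(a+a'+b+b')=0,\\
-10a+10a'+2b-2b'-2p_6+2p_6'&=0.
\end{align*}
So $\sum\lambda_i\otimes z_i=0$. The product $\la z_i,z_j\ra$ equals $0$ for the pairs $aa'$, $bp_6'$, $b'p_6$. It equals $-30$ for $ap_6'$, $a'p_6$, it equals $-8$ for $bp_6$, $b'p_6'$, and it equals $-3$ for $p_6p_6'$. The remaining seven pairs
\[
ab,\quad ab',\quad a'b,\quad a'b',\quad bb',\quad ap_6,\quad a'p_6'
\]
are edges of $K$. By Corollary \ref{cor:obtuse}, $X$ is not a TNS-manifold.

\emph{The manifold $Y$.} Subdivide one edge in the fan of $(\C P^1)^3$. The result is combinatorially a pentagonal bipyramid. Label its poles $a,a'$, and label the equator $b,p_6,u,p_6',b'$ in cyclic order. Again put $q_7=a'$. For $k=6,5,\dots,2$, subdivide the edge $bp_k$ by a vertex $q_k$, and then the edge $aq_k$ by a vertex $p_{k-1}$. This double step replaces the triangles $abp_k$ and $bp_kq_{k+1}$ with $abp_{k-1}$, $bp_{k-1}q_k$ and the four triangles in the second line of \eqref{eq:list}. So we arrive at the same complex $K$.

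The manifold $(\C P^1)^3$ has a stably trivial tangent bundle, and only edges were subdivided. By Lemma \ref{lm:blow}, $Y$ is a TNS-manifold. By Theorem \ref{thm:flag}, $K$ is flag.

For $n>3$ multiply $X$ and $Y$ by $(\C P^1)^{n-3}$. A product is TNS iff both factors are, since each factor embeds with a trivial normal bundle.
\end{proof}

\subsection{Toric threefolds fibred over $\C P^1$}\label{ssec:fibred}

Let $M$ be as in Theorem \ref{thm:fibred}. The morphism to $\C P^1$ gives a primitive linear function $\zeta\colon\Z^3\to\Z$ which does not change sign on any cone. Put $\zeta_i=\zeta(\lambda_i)$, and split the vertices of $K$ into the sets $V_+,V_0,V_-$ according to the sign of $\zeta_i$. No edge joins $V_+$ to $V_-$. The open stars of the rays from $V_+$ cover exactly the half-space $\zeta>0$. Hence $V_+$ spans a non-empty connected subgraph of $K$, and so does $V_-$.

The cones in the plane $\zeta=0$ form the fan of a toric surface $S$, a general fibre of the morphism defined by $\zeta$. Its class is
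\[
F=\sum_{i\in V_+}|\zeta_i|x_i=\sum_{i\in V_-}|\zeta_i|x_i,\qquad F^2=0.
\]
For $f\in\R^m$ write $[f]=\sum f_ix_i$. The restriction $[f]|_S$ is the combination of the invariant curves of $S$ with coefficients $f_i$, $i\in V_0$. In particular, restriction to $S$ is surjective on $H^2$.

Let $D_i\subset M$ be the invariant surface with class $x_i$. Like every toric surface, it is projective. Choose an ample class $h_i$ on $D_i$ and put
\[
L_i(f)=h_i\cdot[f]|_{D_i}.
\]
The coefficient of $f_j$ in $L_i(f)$ is positive if $j$ is a neighbour of $i$, and is zero if $j\not\sim i$. Also $L_i(\zeta_1,\dots,\zeta_m)=0$.

\begin{lm}\label{lm:dirichlet}
Let $U\subset V_+\cup V_-$ contain neither all of $V_+$ nor all of $V_-$. Then any values $f_j$, $j\notin U$, extend to a vector $f\in\R^m$ with $L_i(f)=0$ for all $i\in U$.
\end{lm}
\begin{proof}
The linear system is square, so it suffices to show that a solution $f$ vanishing outside $U$ is zero. Suppose that $\mu=\max_{i\in V_+}f_i/\zeta_i$ is positive. The numbers $r_j=\mu\zeta_j-f_j$ are non-negative on $V_+\cup V_0$. Let $i\in V_+$ satisfy $r_i=0$. Then $f_i>0$, so $i\in U$ and $L_i(r)=0$. Therefore $r$ vanishes at all neighbours of $i$. By connectedness $r=0$ on $V_+$, and so $V_+\subset U$, a contradiction. Thus $f\leq0$ on $V_+$. The same argument applies to $-f$ and to $V_-$.
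\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibred}]
One implication is Theorem \ref{thm:flag}. Let $K$ be flag, and let $a\in H^2(M;\R)$ satisfy $ax^2\geq0$ for all $x\in H^2(M;\R)$. By \eqref{eq:stress} and Proposition \ref{pr:crit}, we have to show that $a=0$.

Since $aF^2=0$ and the form is semidefinite, $aFx=0$ for all $x$. This means that $a|_S=0$. Using the linear relations, we can therefore write $a=\sum a_ix_i$ with $a_i=0$ on $V_0$. Put $t_\pm=\min_{i\in V_\pm}a_i/|\zeta_i|$ and $b_i=a_i-t_\pm|\zeta_i|$ for $i\in V_\pm$. Then
\[
a=tF+\sum_{i\in U}b_ix_i,\qquad\text{where } t=t_++t_-,\quad U=\{i\in V_+\cup V_-:\ b_i>0\}.
\]
The set $U$ satisfies the hypothesis of Lemma \ref{lm:dirichlet}. Let $f$ be any vector provided by that Lemma. By the Hodge index theorem, $([f]|_{D_i})^2\leq0$ for $i\in U$, with equality only if $[f]|_{D_i}=0$. Hence
\begin{equation}\label{eq:hodge}
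0\leq a[f]^2=t([f]|_S)^2+\sum_{i\in U}b_i([f]|_{D_i})^2\leq t([f]|_S)^2.
\end{equation}
As $K$ is flag, $V_0$ has at least four elements, so the intersection form of $S$ is indefinite. The values of $f$ on $V_0$ are arbitrary, so \eqref{eq:hodge} forces $t=0$. It then also gives $[f]|_{D_i}=0$ for all $i\in U$. In other words, the piecewise linear function with values $f_j$ at the $\lambda_j$ is linear on the star of each $i\in U$.

Suppose that $U\neq\varnothing$. Let $U_0$ be a connected component of the subgraph spanned by $U$, say $U_0\subset V_+$. Let $B$ be the set of vertices outside $U_0$ which have a neighbour in $U_0$. The stars of adjacent vertices share a $3$-dimensional cone. So $f$ is given by a single linear function on $U_0\cup B$. But $B\cap U=\varnothing$, and the values of $f$ on $B$ are arbitrary. Hence $|B|\leq3$.

Since $K$ is flag, the full subcomplex on $B$ has trivial first homology. By Alexander duality its complement in the sphere $K$ is connected, and so is the full subcomplex on the remaining vertices. This is absurd, because $B$ separates $U_0$ from $V_-$. Thus $U=\varnothing$ and $a=0$.
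\end{proof}

\subsection{Quasitoric TNS $6$-folds}\label{ssec:three}

Let $P$ be a simple $3$-polytope with facets $F_1,\dots,F_m$ and nerve $K$. By the four colour theorem \cite{AH}, the facets can be labelled by the vectors $e_1,e_2,e_3,-e_1-e_2-e_3$ so that adjacent facets get different labels. Any such labelling defines a quasitoric manifold $M$ over $P$ \cite{DJ}. We use the scalar product in which the four labels are unit vectors with pairwise products $-1/3$. An unfolding is then a system of linearly independent unit vectors with
\begin{equation}\label{eq:third}
\la w_i,w_j\ra=-1/3\qquad\text{for all edges }\{i,j\}\text{ of }K.
\end{equation}
Its existence depends only on $K$.

Let $\Gamma$ be the edge graph of $P$, with edges $e_{ij}=F_i\cap F_j$. For a set $T$ of its vertices, let $\delta T$ be the set of edges with exactly one end in $T$. Let $A$ be the affine space of real functions $\xi$ on the edges whose sum at each vertex equals $1$. A perfect matching $\mu$ of $\Gamma$ has an indicator function $\chi_\mu\in A$.

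\begin{thm}[Edmonds \cite{Ed}]\label{thm:edmonds}
The convex hull of the functions $\chi_\mu$ consists of all $\xi\in A$ such that $\xi\geq0$ and $\sum_{e\in\delta T}\xi(e)\geq1$ for every vertex set $T$ of odd cardinality.
\end{thm}

The next proof combines this theorem with the classical relation between matchings and cuts in planar graphs (cf.\ \cite{Ha}).

\begin{pr}\label{pr:colour}
If $P$ is flag, then the manifold $M$ defined by any four-colouring is a TNS-manifold.
\end{pr}
\begin{proof}
Let $\Omega$ be a positive semidefinite stress. We show that $\Omega=0$ in four steps.

1) Let $|T|$ be odd. If $T$ or its complement is a single vertex, then the inequality of Theorem \ref{thm:edmonds} holds identically on $A$. In all other cases $|\delta T|\geq5$. Indeed, $|\delta T|$ is odd, as $\Gamma$ is cubic. The edges of $K$ dual to $\delta T$ form the mod $2$ boundary of the set of triangles dual to $T$. If there are at most three of them, they form a $3$-cycle. This cycle bounds a triangle of the flag complex $K$, so $T$ or its complement is a single vertex.

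Consequently the constant function $1/3$ is an interior point, relative to $A$, of the convex hull of the $\chi_\mu$. So the $\chi_\mu$ span $A$ affinely, and $1/3=\sum\pi_\mu\chi_\mu$ for some weights with $\sum\pi_\mu=1$ and $\pi_\mu>0$ for \emph{all} $\mu$.

2) The edges outside $\mu$ form disjoint cycles on the sphere $\partial P$. Colour the complementary regions alternately by $\pm1$. This gives $s^\mu\in\{\pm1\}^m$ with $s_i^\mu s_j^\mu=2\chi_\mu(e_{ij})-1$ for every edge $e_{ij}$. Then $\sum_\mu\pi_\mu s^\mu_is^\mu_j=\la\lambda_i,\lambda_j\ra$ for all $i\sim j$, and
\[
\sum_\mu\pi_\mu\,(s^\mu)^T\Omega s^\mu=\sum_{i,j}\Omega_{ij}\la\lambda_i,\lambda_j\ra=0.
\]
Hence $\Omega s^\mu=0$ for every $\mu$. Multiply the $i$-th coordinate of this equation by $s_i^\mu$. We get
\begin{equation}\label{eq:row}
\Omega_{ii}+\sum_{j\sim i,\ j\neq i}\Omega_{ij}\big(2\xi(e_{ij})-1\big)=0
\end{equation}
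for all $\xi=\chi_\mu$, and therefore for all $\xi\in A$.

3) Fix $i$. By \eqref{eq:row}, the linear function $\sum_j\Omega_{ij}\xi(e_{ij})$ is constant on $A$. So it is a combination of the vertex sums which define $A$. That is, there are numbers $y_p$, indexed by the vertices of $\Gamma$, such that for each edge $pq$
\[
y_p+y_q=\begin{cases}\Omega_{ij},&\text{if }pq=e_{ij}\text{ for some }j,\\0,&\text{if }pq\text{ is not an edge of }F_i.\end{cases}
\]
Let $\Gamma_i$ be obtained from $\Gamma$ by deleting the edges of $F_i$ and keeping all vertices. It is connected, because the edges of $K$ dual to the deleted ones form a tree. If $\Gamma_i$ contains an odd cycle, then $y=0$. If $\Gamma$ is bipartite, then $y$ takes two opposite constant values on the two parts. In both cases $\Omega_{ij}=0$ for all $j\neq i$, and by \eqref{eq:row} the whole $i$-th row of $\Omega$ vanishes.

So we may assume that $\Gamma$ is not bipartite. Then some facet $F_o$ has an odd number of edges. Its boundary lies in $\Gamma_i$ for every $i\not\sim o$. Hence $\Omega$ is supported on $o$ and its neighbours.

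4) Number these neighbours $1,\dots,k$ in cyclic order. Since $K$ is flag, $k\geq4$ and only cyclically consecutive neighbours are adjacent. Consider the $(k\times k)$-matrix with $1$ on the diagonal, $-1/2$ at consecutive pairs and $\varepsilon$ elsewhere. For $\varepsilon=0$ it is positive semidefinite with kernel spanned by $(1,\dots,1)$. So it is positive definite for small $\varepsilon>0$. Let $u_1,\dots,u_k$ have this Gram matrix, let $w_o$ be a unit vector orthogonal to them, and put $w_j=(\sqrt8\,u_j-w_o)/3$. The vectors $w_o,w_1,\dots,w_k$ are linearly independent unit vectors, and they satisfy \eqref{eq:third} on all edges between the vertices $o,1,\dots,k$. Now \eqref{eq:energy}, applied to these vertices, gives $\Omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Suppose that four facets meet pairwise. For any characteristic matrix there is a non-zero $c\in R$ supported on these four indices. Then $cc^T$ is a non-zero positive semidefinite stress, and the manifold is not TNS.

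Conversely, let $K$ have no four pairwise adjacent vertices. We find linearly independent unit vectors satisfying \eqref{eq:third} by induction on $m$. If every $3$-cycle of $K$ bounds a triangle, then $K$ is flag, and Propositions \ref{pr:colour} and \ref{pr:crit} apply. Otherwise cut $K$ along a $3$-cycle which does not, and fill in the two holes with triangles. We get triangulated spheres $K_1,K_2$ with fewer vertices. They are nerves of simple polytopes by Steinitz' theorem, and their graphs are subgraphs of the graph of $K$. By induction, each of them has a system of vectors as required.

The two systems have the same Gram matrix on the three common vertices. Place them in one Euclidean space so that these three vectors coincide, and so that the orthogonal complements of their span in the spans of the two systems are mutually orthogonal. The union is linearly independent and satisfies \eqref{eq:third}.
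\end{proof}

\section{Flag polytopes without TNS-manifolds}\label{sec:none}

Here we prove Theorem \ref{thm:none}. In Subsection \ref{ssec:graph} we find a triangle-free graph which cannot occur in the nerve of a TNS-manifold of a given dimension. In Subsection \ref{ssec:real} we place it in a smooth projective flag fan.

\subsection{A forbidden subgraph}\label{ssec:graph}

The first Lemma is a form of the theorem of Connelly and Gortler on complete bipartite frameworks \cite{CG}.

\begin{lm}\label{lm:bip}
Let $M$ be a quasitoric manifold. Let $A,B$ be disjoint non-empty sets of vertices of $K$ such that $i\sim j$ for all $i\in A$, $j\in B$. Suppose that
\[
\sum_{i\in A}\alpha_i\lambda_i\lambda_i^T=\sum_{j\in B}\alpha_j\lambda_j\lambda_j^T
\]
with positive coefficients. Then $M$ is not a TNS-manifold.
\end{lm}
\begin{proof}
Choose real linear coordinates in which both sides equal $\Pi=\mathrm{diag}(1,\dots,1,0,\dots,0)$, of rank $r\geq1$. Use the standard scalar product in these coordinates, and suppose that $(w_i)$ is an unfolding. Let $\Lambda_A,W_A$ be the matrices with columns $\sqrt{\alpha_i}\lambda_i$, resp.\ $\sqrt{\alpha_i}w_i$, $i\in A$. Define $\Lambda_B,W_B$ similarly.

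Since $\Lambda_A\Lambda_A^T=\Pi$, the operator norm of $\Lambda_A$ is $1$. So in the Frobenius norm
\[
\|W_A\Lambda_A^T\|^2\leq\|W_A\|^2=\|\Lambda_A\|^2=r,
\]
and likewise for $B$. On the other hand, $W_A^TW_B=\Lambda_A^T\Lambda_B$ gives
\[
\la W_A\Lambda_A^T,W_B\Lambda_B^T\ra=\tr(\Lambda_A\Lambda_A^T\Lambda_B\Lambda_B^T)=r.
\]
Hence $W_A\Lambda_A^T=W_B\Lambda_B^T$. As $\Lambda_A\neq0$, this contradicts the linear independence of the $w_i$.
\end{proof}

\begin{pr}\label{pr:graph}
Let $D=n(n+1)/2$. There is a finite triangle-free graph $G$ of chromatic number at most $D+2$ such that no $2n$-dimensional quasitoric manifold with $G\subset K$ is a TNS-manifold.
\end{pr}
\begin{proof}
We take a finite Borsuk graph (see \cite{Ma}). Let $0<\varepsilon<1/3$. The vertices of $G$ are finitely many points of the unit sphere $S^D$ whose open $\varepsilon$-neighbourhoods cover it. Two vertices $s,t$ are joined if $|s+t|<2\varepsilon$. There are no loops, and the identity $2s=(s+t)+(s+t')-(t+t')$ shows that there are no triangles.

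Project radially the facets of a regular $(D+1)$-simplex centred at the origin. This covers $S^D$ by $D+2$ closed sets without antipodal pairs. For small $\varepsilon$ none of them contains both ends of an edge, which gives the bound on the chromatic number.

Suppose that $G\subset K$. Choose a partition of unity $(\varphi_t)$ subordinate to the $\varepsilon$-neighbourhoods. The formula
\[
\Psi(x)=\sum_t\varphi_t(x)\,\lambda_t\lambda_t^T
\]
defines a continuous map from $S^D$ to the $D$-dimensional space of symmetric $(n\times n)$-matrices. By the Borsuk--Ulam theorem, $\Psi(x)=\Psi(-x)$ for some $x$. Let $A=\{s:\varphi_s(x)>0\}$ and $B=\{t:\varphi_t(-x)>0\}$. For $s\in A$, $t\in B$ one has $|s+t|\leq|s-x|+|t+x|<2\varepsilon$. So Lemma \ref{lm:bip} applies.
\end{proof}

\subsection{Realisation in a smooth flag fan}\label{ssec:real}

Reduction of the characteristic vectors mod $2$ colours the graph of $K$ with $2^n-1$ colours. This is why we needed the bound on the chromatic number. It is sufficient for our purpose, because
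\begin{equation}\label{eq:colours}
n(n+1)/2+2\leq2^n-1\qquad\text{for }n\geq4.
\end{equation}

\begin{lm}\label{lm:lattice}
Let $n\geq3$, and let $G$ be a finite graph of chromatic number at most $2^n-1$. For each vertex $t$ let $C_t\subset\R^n$ be a non-empty open cone. Then there are primitive vectors $v_t\in C_t\cap\Z^n$ such that $\{v_s,v_t\}$ is part of a basis of $\Z^n$ for every edge $\{s,t\}$.
\end{lm}
\begin{proof}
Colour $G$ properly by non-zero vectors $\kappa(t)\in\{0,1\}^n$. Two distinct non-zero vectors of $\{0,1\}^n$ are linearly independent modulo every prime. Let $N$ be the number of vertices. We choose the $v_t$ one at a time, with $v_t\equiv\kappa(t)\pmod{N!}$.

Let $y_1,\dots,y_k$ be the vectors already chosen at the neighbours of $t$, together with one non-zero vector of $\{0,1\}^n$ different from $\kappa(t)$. They are primitive, and $1\leq k\leq N$. For a prime $p$, call an integer vector \emph{$p$-good} if modulo $p$ it lies on none of the lines spanned by the $y_i$. It suffices to find $v_t\in C_t$, congruent to $\kappa(t)$ modulo $N!$, which is $p$-good for all $p$. The vector $\kappa(t)$ is $p$-good for $p\leq N$. For $p>N$ good vectors exist, since $k$ lines cannot cover $\mathbb F_p^n$.

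Pick $d\in C_t\cap\Z^n$ proportional to no $y_i$. It is $p$-good for all but finitely many $p$. Let $Q$ be the product of $N!$ and the exceptional primes $p>N$. By the Chinese remainder theorem, there is a vector $u\equiv\kappa(t)\pmod{N!}$ which is $p$-good for all $p\mid Q$. As $n\geq3$, we can change $u$ modulo $Q$ so that $u,d,y_i$ are linearly independent over $\Q$ for each $i$.

Consider the vectors $u+rQd$, $r\in\Z$. All of them are $p$-good if $p\mid Q$, and also if $u,d,y_i$ are independent modulo $p$ for each $i$. Only finitely many primes remain. For each of them $p>k$ and $Qd$ is $p$-good, so each $y_i$ forbids at most one residue of $r$ modulo $p$. Choose $r$ with allowed residues, and so large that $u+rQd\in C_t$. This vector is $v_t$.
\end{proof}

We use toric resolution in the following form \cite[Theorem 11.1.9]{CLS}. Every rational fan has a smooth refinement which is obtained by star subdivisions and contains every smooth cone of the original fan. The corresponding morphism is projective.

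\begin{proof}[Proof of Theorem \ref{thm:none}]
Let $G$ be the graph of Proposition \ref{pr:graph}, with $N$ vertices. Let $\Sigma$ be the fan of $M$, and let $\sigma\in\Sigma$ be a maximal cone. Take a cyclic $n$-polytope with at least $2N$ vertices and with the origin in its interior. It is simplicial, and any two of its vertices span an edge, because $n\geq4$ \cite{Zi}. Some $N$ vertices lie in an open half-space bounded by a hyperplane through the origin. After an invertible linear map they lie in the interior of $\sigma$. Label them by the vertices of $G$.

All these properties survive a small perturbation of the vertices. By \eqref{eq:colours} and Lemma \ref{lm:lattice}, we may therefore assume that the polytope is rational and that the cones over the edges of $G$ are smooth. Let $\Sigma_1$ be the fan over its faces. It is the normal fan of the polar polytope. The common refinement of $\Sigma$ and $\Sigma_1$ is projective, being the normal fan of a Minkowski sum. It contains the cones over the vertices and edges of $G$, since they lie in $\sigma$. Resolving it, we get a smooth projective refinement of $\Sigma$ whose complex $K_0$ contains $G$.

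Now subdivide, in order of decreasing dimension, all simplices of $K_0$ of positive dimension except the edges of $G$. The fan stays smooth and projective. Write $\hat\tau$ for the vertex inserted in a simplex $\tau$. The simplices of the new complex $K$ are the sets
\[
\rho\cup\{\hat\tau_1,\dots,\hat\tau_k\},\qquad\rho\subset\tau_1\subset\dots\subset\tau_k,\quad k\geq0,
\]
where $\rho$ is empty, a vertex of $K_0$ or an edge of $G$.

Consider a set of pairwise adjacent vertices of $K$. Its old vertices are pairwise joined in the triangle-free graph $G$, so they form a set $\rho$ as above. Its new vertices come from pairwise nested simplices, each containing $\rho$. Hence the set is a simplex, and $K$ is flag. Since $G\subset K$, Proposition \ref{pr:graph} shows that no quasitoric manifold over the corresponding polytope is TNS.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

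The paper \cite{So2} ends with two questions on real forms, suggested by volume polynomials. Call $DV$ a \emph{derivative} of a form $V$ if $D$ is a homogeneous differential operator with constant real coefficients, possibly of order $0$. The first question asks which forms have the property that every non-zero derivative of positive degree takes both signs. The second is \cite[Conjecture 6.8]{So2}: a non-zero non-negative form of degree $d\geq3$ should have a non-zero non-negative derivative of degree strictly between $0$ and $d$. The duality used in Proposition \ref{pr:crit} answers both.

\begin{pr}
For a real form $V$ of degree $d\geq2$ the following conditions are equivalent:

$(i)$ every non-zero derivative of $V$ of positive degree takes both signs;

$(ii)$ every non-zero quadratic derivative of $V$ takes both signs;

$(iii)$ $V$ is harmonic in some linear coordinates.

\noindent In particular, a non-zero non-negative form has a non-zero non-negative quadratic derivative.
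\end{pr}
\begin{proof}
$(i)\Rightarrow(ii)$ is trivial. Under $(ii)$, the space of quadratic derivatives meets the positive semidefinite cone only at zero. By separation, it is annihilated by a positive definite operator $\Delta$ of order $2$. Then $D\Delta V=0$ for all $D$ of order $d-2$, so $\Delta V=0$. This is $(iii)$. Finally, derivatives of a harmonic form are harmonic, and a harmonic form of positive degree has mean value zero on the unit sphere. This gives $(iii)\Rightarrow(i)$.
\end{proof}

Theorems \ref{thm:three} and \ref{thm:none} leave one existence question open. The $3$-polytope of Theorem \ref{thm:twins} does carry a toric TNS-manifold, whereas the manifolds of Proposition \ref{pr:colour} are in general only quasitoric.

\begin{prob}
Suppose that a flag simple $3$-polytope is combinatorially equivalent to the polytope of a projective toric manifold. Does it carry a toric TNS-manifold?
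\end{prob}

By Theorem \ref{thm:fibred}, the answer is positive whenever the polytope carries a toric manifold with a toric morphism onto $\C P^1$.

\end{document}
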